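# A short proof that regular exact Borel subalgebras are conjugate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Rasmussen proved that two basic regular exact subalgebras of a finite-dimensional algebra are conjugate if their simple modules induce to the same modules. Her proof uses $A_\infty$-algebras and twisted modules. We give a proof of about a page, using only a long exact Ext sequence, tensor–Hom adjunction and Nakayama's lemma. The conjugating element is found as a generator of the kernel of a single bimodule map. The proof works over any field and under weaker hypotheses. It also yields the uniqueness theorem of Külshammer and Miemietz.

## 1. Introduction

Let $k$ be a field. Algebras and modules are finite-dimensional over $k$, subalgebras contain the identity, and modules are left modules unless stated otherwise. We call an algebra *basic* if its simple modules are one-dimensional. This is the usual notion when $k$ is algebraically closed.

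A subalgebra $B\subseteq A$ is *exact* if $A\otimes_B-$ is exact, or equivalently if $A$ is projective as a right $B$-module. With $S=B/\operatorname{rad}B$, induction then gives maps
$$
\theta_B^r:\operatorname{Ext}^r_B(S,S)\longrightarrow \operatorname{Ext}^r_A(A\otimes_BS,\;A\otimes_BS).
$$
Following [BKK, RR], an exact subalgebra is *regular* if $\theta_B^r$ is bijective for all $r\ge1$ and $B$ is *normal*, meaning that $A=B\oplus K$ for some right ideal $K$ of $A$. The main examples are regular exact Borel subalgebras of quasi-hereditary algebras. There the simple $B$-modules induce to the standard $A$-modules.

### Previous results

The results in this subsection assume that $k$ is algebraically closed. Exact Borel subalgebras were introduced by Koenig [Ko]. Koenig, Külshammer and Ovsienko [KKO] showed that every quasi-hereditary algebra is Morita equivalent to an algebra $A$ with a basic regular exact Borel subalgebra $B$. Külshammer and Miemietz [KM] proved, using $A_\infty$-structures and bocses, that the pair $(A,B)$ is unique up to isomorphism. Conde [Co] independently gave a more elementary proof that $A$ is unique.

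The question of uniqueness up to conjugation was raised in [KM] and [Kü]. Rodriguez Rasmussen answered it for arbitrary finite-dimensional algebras.

**Theorem** (main theorem of [RR]). *Let $k$ be algebraically closed. Let $B$ and $C$ be basic regular exact subalgebras of $A$, with simple modules $L_1,\dots,L_n$ and $L_1',\dots,L_n'$. If $A\otimes_BL_i\cong A\otimes_CL_i'$ for all $i$, then $B$ and $C$ are conjugate by a unit of $A$.*

To my knowledge, the proof in [RR] is the only one in the literature. It equips three Ext-algebras with $A_\infty$-structures by Kadeishvili's theorem and compares them by truncation. It then uses twisted modules to construct an equivalence between $\operatorname{mod}B$ and $\operatorname{mod}C$ compatible with induction, and extracts the unit from this equivalence.

### What is new

We give a direct, elementary proof of the following statement, which contains the theorem above.

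**Theorem 1.** *Let $k$ be any field. Let $B$ and $C$ be basic exact subalgebras of $A$, with simple modules $L_1,\dots,L_n$ and $L_1',\dots,L_n'$, such that $A\otimes_BL_i\cong A\otimes_CL_i'$ for all $i$. Assume that*

* **(a)** *$\theta_B^1$ is surjective and $\theta_B^2$ is injective;*
* **(b)** *$\theta_C^1$ is injective.*

*Then $u^{-1}Bu=C$ for some unit $u\in A$.*

Normality is not needed, and neither is any condition in degrees above two. The induced modules need not be indecomposable or pairwise non-isomorphic.

Section 2 contains the whole proof and uses no result from the papers cited. In Section 3, the same argument gives the theorem of Külshammer and Miemietz and the second conjugacy theorem of [RR], which concerns basic $A$.

## 2. Proof of Theorem 1

### Notation

Put $N=\operatorname{rad}B$ and $J=\operatorname{rad}C$. Using the numbering of the simple modules, identify
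$$
B/N=S=C/J,\qquad S=k^n.
$$
The $i$-th factor $S_i$ of $S$ is then the $i$-th simple module of both algebras, on either side. Put
$$
\Delta_i=A\otimes_BS_i,\qquad \Delta=A\otimes_BS=A/AN=\bigoplus_i\Delta_i .
$$
We regard $\Delta$ as an $A$-$C$-bimodule, with $C$ acting through $S$.

Write $X$ for $A$ regarded as an $A$-$C$-bimodule. It is projective over $C$. Since $X/XJ=\bigoplus_i X\otimes_CS_i$, the given isomorphisms $X\otimes_CS_i\cong\Delta_i$ combine to a surjection of $A$-$C$-bimodules
$$
\pi:X\longrightarrow\Delta,\qquad \ker\pi=XJ .
$$

Each $\Delta_i$ is nonzero. Indeed, if $\Delta_i=0$, then (b) gives $\operatorname{Ext}_C^1(S_i,S)=0$. So $S_i$ is projective over $C$, say $S_i\cong Cf$ for an idempotent $f\ne0$. But then $\Delta_i\cong Af\neq0$.

As $S_i$ is simple and $1\otimes S_i$ generates $\Delta_i$, the map $s\mapsto1\otimes s$ is therefore injective. We obtain an exact sequence of $B$-$C$-bimodules
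$$
0\longrightarrow S\longrightarrow\Delta\longrightarrow Q\longrightarrow0,
\qquad Q=\bigoplus_iQ_i,\quad Q_i=\Delta_i/S_i. \tag{1}
$$
The plan is to lift this sequence from $\Delta\cong X/XJ$ to $X$.

### Step 1. The left $B$-module $Q$ is injective.

Induction takes a projective resolution of $S$ to a projective resolution of $\Delta$. So adjunction gives $\operatorname{Ext}^r_A(\Delta,\Delta)\cong\operatorname{Ext}^r_B(S,\Delta)$, and it identifies $\theta_B^r$ with the map induced by the inclusion $S\to\Delta$. The long exact sequence of (1) thus contains
$$
\operatorname{Ext}^1_B(S,S)\xrightarrow{\theta_B^1}\operatorname{Ext}^1_B(S,\Delta)\to\operatorname{Ext}^1_B(S,Q)\to\operatorname{Ext}^2_B(S,S)\xrightarrow{\theta_B^2}\operatorname{Ext}^2_B(S,\Delta).
$$
By (a), $\operatorname{Ext}^1_B(S,Q)=0$. Every simple $B$-module is a summand of $S$, so $Q$ is injective.

### Step 2. There is $u\in X$ with $\pi(u)=1\otimes1$ and $Bu\subseteq uC$.

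By Step 1, the dual $P_i=\operatorname{Hom}_k(Q_i,k)$ is a projective right $B$-module. Hence $P_i\otimes_BX$ is a summand of a direct sum of copies of $X_C$, and so is projective over $C$. For a right $C$-module $T$ we have $Q_i\otimes_kT\cong\operatorname{Hom}_k(P_i,T)$ as $B$-$C$-bimodules. Adjunction gives
$$
\operatorname{Hom}_{B\text{-}C}(X,\;Q_i\otimes_kT)\cong\operatorname{Hom}_C(P_i\otimes_BX,\;T). \tag{2}
$$
The left side is therefore an exact functor of $T$.

Let $T_i\to S_i$ be the projective cover of the right $C$-module $S_i$, and put
$$
\widetilde Q=\bigoplus_iQ_i\otimes_kT_i .
$$
This $B$-$C$-bimodule is projective over $C$, and $\widetilde Q/\widetilde QJ=\bigoplus_iQ_i\otimes_kS_i=Q$. By the exactness of the functor (2), the composite $X\xrightarrow{\pi}\Delta\to Q$ lifts to a bimodule map $g:X\to\widetilde Q$. It is surjective by Nakayama's lemma.

Let $M=\ker g$. The sequence of $B$-$C$-bimodules
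$$
0\longrightarrow M\longrightarrow X\xrightarrow{\ g\ }\widetilde Q\longrightarrow0
$$
splits over $C$. So $M$ is projective over $C$, and the sequence stays exact modulo $J$. Comparing with (1), we see that $\pi$ induces an isomorphism $M/MJ\cong S$.

Choose $u\in M$ with $\pi(u)=1\otimes1$. The map $C\to M$, $c\mapsto uc$, is a map of projective right $C$-modules that is bijective modulo $J$. Hence it is bijective. Since $M$ is also a left $B$-module, there is a unique map $\varphi:B\to C$ with
$$
bu=u\,\varphi(b)\qquad(b\in B). \tag{3}
$$
By uniqueness, $\varphi$ is an algebra homomorphism. Applying $\pi$ to (3) shows that $b$ and $\varphi(b)$ have the same image in $S$. In particular,
$$
\varphi(N)\subseteq J,\qquad C=\varphi(B)+J. \tag{4}
$$

### Step 3. The homomorphism $\varphi$ is surjective.

By (4), $H=\varphi(N)+J^2$ is a left ideal of $C$ contained in $J$. Consider the exact sequence of left $C$-modules
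$$
0\longrightarrow J/H\longrightarrow C/H\longrightarrow S\longrightarrow0. \tag{5}
$$
After applying $X\otimes_C-$, its surjection becomes the map $X/XH\to\Delta=A/AN$ induced by $\pi$. This map has the $A$-linear section
$$
a+AN\longmapsto au+XH,
$$
which is well defined because $ANu=Au\,\varphi(N)\subseteq XH$.

Since $J/H$ is semisimple, (b) implies that (5) itself splits. So $C/H$ is semisimple and is annihilated by $J$. This means that $J=H=\varphi(N)+J^2$. Taking powers gives $J^r\subseteq\varphi(B)+J^{r+1}$ for all $r\ge1$. As $J$ is nilpotent, (4) now gives $\varphi(B)=C$.

### Step 4. The element $u$ is a unit.

By (3) and Step 3, $Bu=uC$. Hence $Au=AuC$ is a right $C$-submodule of $X$. Since $\pi(Au)=\Delta$, we have $Au+XJ=X$, and Nakayama's lemma gives
$$
Au=X. \tag{6}
$$
But $X=A$. So $u$ has a left inverse, and it is a unit because $A$ is finite-dimensional. Therefore $u^{-1}Bu=C$. $\qquad\blacksquare$

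## 3. Further consequences

Up to and including (6), Steps 1–4 did not use that $X=A$ or that $C\subseteq A$. Besides the hypotheses on $B$, they used only that $C$ is an algebra with $C/\operatorname{rad}C=S$ and that $X$ is an $A$-$C$-bimodule satisfying:

* **(i)** $X$ is projective over $C$, and $X\otimes_CS_i\cong\Delta_i\ne0$ for all $i$;
* **(ii)** the functor $X\otimes_C-$ induces an injective map on $\operatorname{Ext}^1_C(S,S)$.

Steps 1 and 2 did not use (ii). Under (i), applying the exact functors $A\otimes_B-$ and $X\otimes_C-$ to composition series of $B$ and $C$ also gives
$$
\dim A=\sum_i[B:S_i]\dim\Delta_i,\qquad
\dim X=\sum_i[C:S_i]\dim\Delta_i. \tag{7}
$$

### Morita equivalent algebras

For regular exact Borel subalgebras of quasi-hereditary algebras over an algebraically closed field, the next result is [KM, Theorem A].

**Theorem 2.** *Let $B\subseteq A$ and $C\subseteq A'$ be basic exact subalgebras, with simple modules $L_1,\dots,L_n$ and $L_1',\dots,L_n'$. Assume for both subalgebras that $\theta^1$ is bijective and $\theta^2$ is injective. Suppose there is a $k$-linear equivalence $F:\operatorname{mod}A'\to\operatorname{mod}A$ with $F(A'\otimes_CL_i')\cong A\otimes_BL_i$ for all $i$. Then there is an algebra isomorphism $\chi:A'\to A$ with $\chi(C)=B$.*

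*Proof.* By Morita's theorem, $F\cong X\otimes_{A'}-$ for an $A$-$A'$-bimodule $X$ that is projective over $A'$, and right multiplication gives an isomorphism $A'\cong\operatorname{End}_A(X)^{\mathrm{op}}$. Then $X$ is projective over $C$, and $X\otimes_C-\cong F(A'\otimes_C-)$. The modules $A'\otimes_CS_i$ are nonzero by the argument preceding (1). So (i) and (ii) hold.

We obtain $u\in X$ with $X=Au$, and a surjection $\varphi:B\to C$ that satisfies (3) and induces the identity on $S$. By symmetry there is also a surjection $C\to B$, so $\varphi$ is an isomorphism. Hence $[B:S_i]=[C:S_i]$ for all $i$, and (7) gives $\dim X=\dim A$. Thus $X$ is a free $A$-module with basis $u$.

The formula $ua'=\chi(a')u$ therefore defines an isomorphism
$$
\chi:A'\cong\operatorname{End}_A(X)^{\mathrm{op}}\cong A.
$$
By (3), $\chi(\varphi(b))=b$ for all $b\in B$, so $\chi(C)=B$. $\qquad\blacksquare$

### Basic ambient algebras

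**Theorem 3.** *In Theorem 1, hypothesis* (b) *may be replaced by $\operatorname{rad}C\subseteq\operatorname{rad}A$.*

*Proof.* Take $X=A$, and write $S_i\cong Cf_i/Jf_i$ for a primitive idempotent $f_i\in C$. Since $AJ\subseteq\operatorname{rad}A$, the module $\Delta_i\cong Af_i/AJf_i$ is nonzero. So (i) holds, and Steps 1 and 2 provide $u$ and $\varphi$.

From $Au+AJ=A$ and $AJ\subseteq\operatorname{rad}A$ we see that $u$ is a unit. Thus $\varphi(b)=u^{-1}bu$, and $\varphi$ is injective. As it induces the identity on $S$, we have $[B:S_i]\le[C:S_i]$ for all $i$. By (7), these are all equalities. Hence $\dim B=\dim C$ and $u^{-1}Bu=C$. $\qquad\blacksquare$

If $A$ is basic, then so is every subalgebra $C$, because ${}_CA$ contains $C$ and has a filtration with one-dimensional factors. Also, every nilpotent element of $A$ lies in $\operatorname{rad}A$, so $\operatorname{rad}C\subseteq\operatorname{rad}A$. Theorem 3 therefore contains the second conjugacy theorem of [RR]: *if a basic quasi-hereditary algebra has a regular exact Borel subalgebra $B$, then every exact Borel subalgebra is conjugate to $B$.*

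### Hypothesis (b) cannot simply be omitted

Let $A=k\times k\times M_2(k)$, and let
$$
B=\left\{\left(x,y,\begin{pmatrix}x&0\\w&z\end{pmatrix}\right)\right\},\qquad
C=\left\{\left(x,y,\begin{pmatrix}y&0\\w&z\end{pmatrix}\right)\right\},
$$
where $x,y,z,w$ range over $k$. Let $e_1,e_2,e_3\in B$ be the diagonal idempotents corresponding to $x,y,z$. Then $A_B\cong e_1B\oplus e_2B\oplus(e_3B)^{\oplus2}$, so $B$ is exact. The left ideal $A\operatorname{rad}B$ is the first column of $M_2(k)$, so the three simple $B$-modules induce to the three simple $A$-modules. The same holds for $C$ by symmetry.

Since $A$ is semisimple and both subalgebras are hereditary, for each of them $\theta^1$ is surjective and $\theta^r$ is bijective for all $r\ge2$. Yet they are not conjugate, because the central element $(0,1,0)$ lies in $B$ and not in $C$.

## 4. Origin of the ideas

Step 1 is a form of a known principle from the theory of bocses, which relates the Ext conditions on induction to projectivity properties of the kernel of the counit of the dual coring; see [BB, BKK].

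The overall plan is suggested by the uniqueness of hulls in deformation theory, due to Schlessinger [Sc] and, in the noncommutative setting, to Laudal [La]. In that language, $X$ is a flat family over $C$, Step 2 shows that it is pulled back from the family over $B$, and Step 3 is the usual tangent space argument. The single lifting in Step 2 replaces the order-by-order obstruction calculus.
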